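\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\half}{\lfloor t/2\rfloor}

\begin{document}

\title{On words associated to Frobenius parabolic and seaweed subalgebras
of $\mathrm{sl}_{n}(\Bbbk)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By coding compositions as words in three letters, we give a short proof of the
theorem of Duflo and Yu on the polynomial growth of the number of Frobenius
standard parabolic (resp.\ seaweed) subalgebras of $\mathrm{sl}_{n}(\Bbbk)$
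whose number of parts is at a fixed distance from the maximum. In this coding,
lengthening a run of equal non-zero letters subdivides an edge of the meander
graph, and the polynomials appear as finite sums of binomial coefficients.
\end{abstract}

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let
$\mathcal{C}_{n}$ be the set of compositions of $n$, that is, of sequences
$\ba=(a_{1},\dots,a_{r})$ of positive integers with sum $n$. We write
$p(\ba)=r$ for the number of parts, and $\theta(\ba)=(a_{r},\dots,a_{1})$.

The \emph{standard parabolic subalgebra} $\mathfrak{p}_{\ba}$ of
$\mathrm{sl}_{n}(\Bbbk)$ consists of the traceless block upper triangular
matrices with diagonal blocks of sizes $a_{1},\dots,a_{r}$. More generally,
following Dergachev and Kirillov \cite{DK}, a pair
$(\ba^{+},\ba^{-})\in\mathcal{C}_{n}\times\mathcal{C}_{n}$ defines the
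\emph{standard seaweed subalgebra}
$$
\mathfrak{p}_{(\ba^{+},\ba^{-})}
=\mathfrak{p}_{\ba^{+}}\cap{}^{t}\mathfrak{p}_{\ba^{-}},
$$
which is $\mathfrak{p}_{\ba^{+}}$ when $\ba^{-}=(n)$. The \emph{index} of a Lie
algebra $\mathfrak{g}$ is the least dimension of the coadjoint stabilizer of an
element of $\mathfrak{g}^{*}$, and $\mathfrak{g}$ is \emph{Frobenius} if its
index is zero. We apply the same adjective to the compositions, and pairs of
compositions, which define Frobenius subalgebras.

Let $F_{n,p}$ be the number of Frobenius compositions of $n$ with $p$ parts, and
$\widetilde{F}_{n,p}$ the number of Frobenius pairs of compositions of $n$ with
$p$ parts in total. Our purpose is to give a simple proof of the following
result, conjectured by Duflo and established by Duflo and Yu
\cite[Theorem 1.1]{DY}. It is stated there for large $n$; the explicit range
comes out of our argument.

\begin{theorem}\label{main}
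Let $t\geqslant0$ be an integer and $\varepsilon\in\{0,1\}$. There are
polynomials $P_{\varepsilon,t},P_{t}\in\mathbb{Q}[T]$, of degree $\half$ and with
positive leading coefficients, such that for all $n\geqslant 3t+8$,
\begin{itemize}
\item[a)] $F_{2n+\varepsilon,\,n+1-t}=P_{\varepsilon,t}(n)$,
\item[b)] $\widetilde{F}_{n,\,n+1-t}=P_{t}(n)$.
\end{itemize}
\end{theorem}

The proof in \cite{DY} inverts the reductions of Panyushev \cite{Pan} to obtain a
free monoid of operators generating all Frobenius pairs. It then decomposes the
elements of this monoid in two stages and removes parity conditions by means of a
group action. Parabolic subalgebras require a second monoid.

We use no reduction algorithm, and a single argument covers both parts of the
theorem. We record the partial sums of a composition, from its two ends at once,
as a word in the letters $+$, $-$ and $0$, in such a way that $t$ is essentially
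the number of zeros. The signs are twisted by the parity of their position. With
this twist, the Frobenius property does not see the length of a run of equal
signs, once this length is at least $2$, and no parity condition ever arises. It
remains to distribute letters among these runs. The only result that we quote is
the description of the index by meander graphs \cite{DK}.

Several ideas come from earlier work. That the polynomial growth is due to at
most $\half+1$ stretches of parts equal to $2$, whose lengths vary freely, is the
guiding idea of \cite{DY}. The two insertions of Lemma \ref{insertion} are close
to the operator $\widetilde{\sigma}_{0}$ and to the extremal examples of that
paper, but are performed in the interior of a composition. Opening a meander so
that its lower arcs form a single nest is a standard device, see for instance
\cite{KL}. The coding of a pair of compositions without common proper partial sum
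by three letters, untwisted, underlies \cite[Proposition 2.1]{AGL}. Pieces of
meanders are also replaced by shorter ones in \cite{AGL}, where, as in \cite{Lu},
the aim is to count seaweed subalgebras with restricted part sizes.

Section 2 translates the problem into words. Section 3 contains three lemmas on
the runs of these words, from which Theorem \ref{main} is deduced in Section 4.

\section{Words associated to compositions}

We write $[i,j]=\{i,i+1,\dots,j\}$. A composition of $n$ divides $[1,n]$ into
consecutive intervals, its \emph{blocks}. Its \emph{arcs} are the pairs of
distinct points of a block which are symmetric about the centre of that block.
The \emph{meander graph} of $(\ba^{+},\ba^{-})$ has vertex set $[1,n]$, and its
edges are the arcs of $\ba^{+}$, called \emph{upper}, and the arcs of $\ba^{-}$,
called \emph{lower}. An upper and a lower arc with the same endpoints form a
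cycle. Every vertex has degree at most $2$, so the components are cycles and
paths, an isolated vertex counting as a path.

By \cite[Theorem 5.1]{DK}, if the meander graph consists of $c$ cycles and $d$
paths, then the index of $\mathfrak{p}_{(\ba^{+},\ba^{-})}$ is $2c+d-1$. (The
formula is given there in $\mathrm{gl}_{n}$, where the index is larger by one.)
Thus \emph{a pair is Frobenius if and only if its meander graph is a path}, or
equivalently a tree.

For $\ba\in\mathcal{C}_{N}$, let $\Gamma(\ba)$ be the meander graph of
$(\ba,(N))$. Its lower arcs are the pairs $\{j,j^{*}\}$ with $j\neq j^{*}$, where
$j^{*}=N+1-j$. These graphs suffice for our purpose.

\begin{lemma}\label{opening}
A pair $(\ba^{+},\ba^{-})$ of compositions of $n$ is Frobenius if and only if the
composition $\ba$ of $2n$ obtained by concatenating $\ba^{+}$ and
$\theta(\ba^{-})$ is Frobenius.
\end{lemma}
\begin{proof}
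Contracting the $n$ disjoint lower arcs of $\Gamma(\ba)$ gives the meander graph
of $(\ba^{+},\ba^{-})$. So one graph is a tree if and only if the other is.
\end{proof}

Let $\ba=(a_{1},\dots,a_{r})\in\mathcal{C}_{N}$ with $N\geqslant3$. Set
$$
D=\{a_{1},\ a_{1}+a_{2},\ \dots,\ a_{1}+\cdots+a_{r-1}\},\qquad
m=\lfloor (N-1)/2\rfloor .
$$
We say that $\ba$ is of
$$
\begin{array}{ll}
\hbox{\emph{type} 1} & \hbox{if } N=2m+1,\\
\hbox{\emph{type} 2} & \hbox{if } N=2m+2 \hbox{ and } m+1\in D,\\
\hbox{\emph{type} 3} & \hbox{if } N=2m+2 \hbox{ and } m+1\notin D.
\end{array}
$$
We call $j\in[1,m]$ a \emph{left cut} if $j\in D$, and a \emph{right cut} if
$N-j\in D$. If $j$ is both, then no edge of $\Gamma(\ba)$ leaves $[j+1,N-j]$, so
$\ba$ is not Frobenius. We call $\ba$ \emph{admissible} if no $j$ is both.

\begin{definition}
The \emph{word} of an admissible composition is $w=w_{1}\cdots w_{m}$, where
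$$
w_{j}=\left\{
\begin{array}{ll}
(-1)^{j} & \hbox{if $j$ is a left cut,}\\
(-1)^{j+1} & \hbox{if $j$ is a right cut,}\\
0 & \hbox{otherwise.}
\end{array}\right.
$$
The letters $1$ and $-1$ are written $+$ and $-$, and are called \emph{signs}.
\end{definition}

For example, the words of $(1,2,2,2,2)$ and $(1,4,2,4,2)$ are $\mi\mi\mi\mi$ and
$\mi\mi00\mi\mi$.

The set $D$ is determined by $m$, the type, and the left and right cuts, and these
can be chosen freely. Hence, once a type $\kappa$ is fixed, every non-empty word
in $\{+,-,0\}$ is the word of exactly one admissible composition of type $\kappa$.
We call the word \emph{$\kappa$-Frobenius} if this composition is Frobenius. Let
$f_{\kappa}(m,t)$ be the number of $\kappa$-Frobenius words of length $m$ with $t$
zeros; in particular $f_{\kappa}(m,-1)=0$.

\begin{proposition}\label{translation}
For $n\geqslant2$ and $t\geqslant0$, we have
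\begin{align*}
F_{2n+1,\,n+1-t}&=f_{1}(n,t),\\
F_{2n,\,n+1-t}&=f_{2}(n-1,t)+f_{3}(n-1,t-1),\\
\widetilde{F}_{n,\,n+1-t}&=f_{2}(n-1,t).
\end{align*}
\end{proposition}
\begin{proof}
Since $p(\ba)=\sharp D+1$, a word of length $m$ with $z$ zeros gives a composition
with $m+1-z$ parts in types 1 and 3, and $m+2-z$ parts in type 2. This proves the
first two identities. The third follows from Lemma \ref{opening}, because
$(\ba^{+},\ba^{-})\mapsto\ba$ is a bijection from
$\mathcal{C}_{n}\times\mathcal{C}_{n}$ onto the compositions of $2n$ of type 2,
which preserves the total number of parts.
\end{proof}

\section{Properties of Frobenius words relative to runs}

In this section the type is fixed. A \emph{run} of a word is a maximal string of
consecutive equal signs. It is \emph{long} if it has at least two letters.

Let $\ba\in\mathcal{C}_{N}$ be admissible, with word $w$. We record three
observations.
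\begin{itemize}
\item[{\bf (Ob1)}] The composition $\theta(\ba)$ has the same type as $\ba$, its
word is obtained from $w$ by changing all signs, and $j\mapsto j^{*}$ is an
isomorphism from $\Gamma(\ba)$ to $\Gamma(\theta(\ba))$.
\item[{\bf (Ob2)}] Two consecutive signs $w_{i-1}$, $w_{i}$ are equal if and only
if the cuts $i-1$ and $i$ are on opposite sides.
\item[{\bf (Ob3)}] In that case, the vertices between these two cuts form an
interval $I_{i}$, equal to $[i,N-i]$ or $[i+1,N+1-i]$. It is a union of blocks, and
it consists of the $*$-stable set $[i+1,N-i]$ and one of $i$, $i^{*}$. So the lower
arc $\{i,i^{*}\}$ is the only edge leaving $I_{i}$.
\end{itemize}

\begin{lemma}\label{insertion}
Let $x$ be a sign and $u,v$ be words, possibly empty. If one of the words
$$
u\,xx\,v,\qquad u\,xxx\,v,\qquad u\,xx00xx\,v
$$
is Frobenius, then so are the other two.
\end{lemma}
\begin{proof}
Let $\ba\in\mathcal{C}_{N}$ have word $u\,xx\,v$, with $xx$ in positions $i-1$ and
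$i$. By (Ob1) and (Ob2), we may assume that $i-1$ is a left cut and $i$ a right
cut. So $\ba$ is a concatenation $(\bA,\bB,\bC)$, where $\bA$ has sum $i-1$, $\bC$
has sum $i$, and $\bB$ occupies $I_{i}=[i,N-i]$. The arc $e=\{i,i^{*}\}$ joins the
first vertex of $\bB$ to the first vertex of $\bC$. Set
$$
\ba'=(\bA,\,2,\,\theta(\bB),\,\bC),\qquad \ba''=(\bA,\,4,\,\bB,\,4,\,\bC).
$$
Both have the same type as $\ba$, and the same left and right cuts $j\leqslant i$.

In $\ba'$, there is a new left cut $i+1$, and each cut $j>i$ of $\ba$ becomes a cut
$j+1$ on the other side. As side and parity both change, its letter does not. So the
word of $\ba'$ is $u\,xxx\,v$. In $\ba''$, there are a new left cut $i+3$ and a new
right cut $i+4$, and each cut $j>i$ of $\ba$ becomes a cut $j+4$ on the same side.
So the word of $\ba''$ is $u\,xx00xx\,v$.

Identify the vertices of $\bA$, $\bB$, $\bC$ with their copies in $\ba'$ and in
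$\ba''$, the order of $\bB$ being reversed in $\ba'$. The upper arcs are preserved.
So are the lower arcs other than $e$, since $\bA$ and $\bC$ remain at the two ends,
and $\bB$ without its first vertex remains centred. The arc $e$ is replaced by the
path
$$
\begin{array}{ll}
i^{*},\ i,\ i+1,\ (i+1)^{*} & \hbox{in } \Gamma(\ba'),\\[0.3em]
i^{*},\ i,\ i+3,\ (i+3)^{*},\ (i+2)^{*},\ i+2,\ i+1,\ (i+1)^{*},\ (i+4)^{*},\ i+4
& \hbox{in } \Gamma(\ba''),
\end{array}
$$
where the numbering and the symmetry $*$ are those of the new graph. In each case
the interior vertices of this path are exactly the new vertices. Thus $\Gamma(\ba')$
and $\Gamma(\ba'')$ are obtained from $\Gamma(\ba)$ by subdividing an edge, which
does not affect the property of being a path.
\end{proof}

\begin{lemma}\label{bounds}
A Frobenius word with $t$ zeros has
\begin{itemize}
\item[a)] at most $t+3$ runs,
\item[b)] at most $\half+1$ long runs.
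\end{itemize}
\end{lemma}
\begin{proof}
Let $w$ be the word and $\ba$ its composition. The centre of a block of odd size lies
on no upper arc, so it is one of the two ends of the path $\Gamma(\ba)$.

a) By (Ob2), each occurrence of $\pl\mi$ or $\mi\pl$ in $w$ gives a block of size
$1$, so there are at most two occurrences. Successive runs either meet in such an
occurrence or are separated by zeros, hence the bound.

b) It is enough to find two zeros between any two long runs. Suppose that
$w_{i-1}=w_{i}=x$ and $w_{j-1}=w_{j}$ lie in different runs, with $i<j$. By (Ob3),
each of the intervals $I_{i}\supset I_{j}$ is left by a single edge of the path
$\Gamma(\ba)$, so each contains exactly one of its ends. Therefore
$I_{i}\setminus I_{j}$ contains no end, and all its blocks have even size. It follows
that the left cuts in $[i-1,j]$ all have the same parity, and likewise for the right
cuts. Since $i-1$ and $i$ are cuts on opposite sides with letter $x$, each of
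$w_{i-1},\dots,w_{j}$ is $x$ or $0$.

The two runs being different, some $w_{k}$ with $i<k<j-1$ is zero. If it is the only
one, then $w_{k-2}\cdots w_{k+2}=xx0xx$. By (Ob1), we may assume that $k\pm1$ are left
cuts and $k\pm2$ are right cuts. Then $\{k,k+1\}$ and $[(k+2)^{*},(k-1)^{*}]$ are
blocks, so $k,\ k+1,\ (k+1)^{*},\ k^{*}$ is a cycle of $\Gamma(\ba)$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{sharp}
In types 1 and 2, for every $t\geqslant0$, there is a Frobenius word with $t$ zeros
and $\half+1$ long runs, all of length $2$.
\end{lemma}
\begin{proof}
The following table settles the cases $t=0$ and $t=1$.
$$
\begin{array}{c|c|c|l}
\hbox{type} & \hbox{word} & \ba & \hbox{the path } \Gamma(\ba)\\ \hline
1 & \mi\mi & (1,2,2) & 1,5,4,2,3\\
1 & 0\pl\pl & (2,2,3) & 6,2,1,7,5,3,4\\
2 & \mi\mi & (1,2,1,2) & 1,6,5,2,3,4\\
2 & 0\pl\pl & (2,2,1,3) & 7,2,1,8,6,3,4,5
\end{array}
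$$
To pass from $t$ to $t+2$, replace a run $xx$ by $xx00xx$, using Lemma
\ref{insertion}.
\end{proof}

\section{On the growth of $f_{\kappa}(m,t)$ with respect to $m$}

The \emph{core} of a word is obtained by shortening each long run to length $2$. A
word equal to its core is \emph{reduced}. We denote by $\ell(c)$ the length of a word
$c$, and by $k(c)$ its number of long runs.

\begin{theorem}\label{growth}
Let $\kappa\in\{1,2,3\}$ and $t\geqslant0$. The set $\mathcal{R}_{\kappa,t}$ of reduced
$\kappa$-Frobenius words with $t$ zeros and at least one long run is finite, and for
$m>3t+6$,
\begin{equation}\label{formula}
f_{\kappa}(m,t)=\sum_{c\in\mathcal{R}_{\kappa,t}}
\binom{m-\ell(c)+k(c)-1}{k(c)-1}.
\end{equation}
The right hand side is a polynomial in $m$ with rational coefficients, of degree at
most $\half$, whose coefficient of $m^{\half}$ is non-negative. This coefficient is
positive if $\kappa=1$ or $2$.
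\end{theorem}
\begin{proof}
By Lemma \ref{bounds} a), a reduced Frobenius word with $t$ zeros has length at most
$t+2(t+3)=3t+6$. So $\mathcal{R}_{\kappa,t}$ is finite.

A word has as many zeros as its core, and by Lemma \ref{insertion} it is Frobenius if
and only if its core is. Hence for $m>3t+6$, the words counted by $f_{\kappa}(m,t)$ are
exactly the words of length $m$ with core in $\mathcal{R}_{\kappa,t}$. Those with core
$c$ correspond bijectively to the ways of distributing $m-\ell(c)$ extra letters among
the $k(c)$ long runs of $c$. This gives \eqref{formula}.

The term indexed by $c$ is a polynomial in $m$ of degree $k(c)-1$ with leading
coefficient $1/(k(c)-1)!$. We have $k(c)-1\leqslant\half$ by Lemma \ref{bounds} b), and
if $\kappa=1$ or $2$, equality holds for some $c$ by Lemma \ref{sharp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{growth} to the identities of Proposition \ref{translation}. For
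$n\geqslant3t+8$, both $f_{1}(n,t)$ and $f_{2}(n-1,t)$ are given by rational polynomials
in $n$ of degree $\half$ with positive leading coefficient. The remaining term
$f_{3}(n-1,t-1)$ is given by a rational polynomial of degree at most $\half$ whose
coefficient of $n^{\half}$ is non-negative, so adding it to $f_{2}(n-1,t)$ preserves
these properties.
\end{proof}

\begin{remark}
Formula \eqref{formula} computes the polynomials from a finite list of words. For
instance, up to changing all signs, $\mathcal{R}_{2,0}$ consists of $\pl\pl$, and one
finds by hand that $\mathcal{R}_{2,1}$ consists of
$$
0\pl\pl,\qquad 0\mi\pl\pl,\qquad \pl\pl0,\qquad \pl\pl\mi0 .
$$
This gives $P_{0}=2$ and $P_{1}=8$, in agreement with \cite{DY}.
\end{remark}

\begin{thebibliography}{AGL}

\bibitem[AGL]{AGL} K. Archer, A. Geary and R. P. Laudone,
\emph{Seaweed algebras with restricted part sizes}, arXiv:2512.05890.

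\bibitem[DK]{DK} V. Dergachev and A. Kirillov,
\emph{Index of Lie algebras of seaweed type},
J. Lie Theory \textbf{10} (2000), 331--343.

\bibitem[DY]{DY} M. Duflo and R. W. T. Yu,
\emph{On compositions associated to Frobenius parabolic and seaweed subalgebras of
$\mathrm{sl}_{n}(\Bbbk)$}, J. Lie Theory \textbf{25} (2015), 1191--1213;
arXiv:1409.7554.

\bibitem[KL]{KL} A. Karnauhova and S. Liebscher,
\emph{Connected components of meanders: I. Bi-rainbow meanders}, arXiv:1504.03099.

\bibitem[Lu]{Lu} M. Lu,
\emph{Combinatorics of seaweed meanders}, arXiv:2610.25547.

\bibitem[Pan]{Pan} D. I. Panyushev,
\emph{Inductive formulas for the index of seaweed Lie algebras},
Mosc. Math. J. \textbf{1} (2001), 221--241.

\end{thebibliography}

\end{document}
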